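# A short proof that the symplectic Torelli group of $\mathbb{CP}^2\#4\overline{\mathbb{CP}^2}$ is trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Li, T.-J. Li and W. Wu proved that, for every symplectic form on the four-point blow-up of the projective plane, the group of homologically trivial symplectomorphisms is connected. We give a direct proof. It combines Gromov's two foliations of $S^2\times S^2$ with Moser's argument, through a Kähler form that is a product outside a small neighbourhood of the diagonal.

## 1. Introduction

Write $\mathrm{Symp}_h(X,\omega)$ for the group of symplectomorphisms of $(X,\omega)$ that act trivially on $H_*(X;\mathbb Z)$.

**Theorem** (Li–Li–Wu [LLW1, Theorem 1.1]). *For every symplectic form $\omega$ on $X=\mathbb{CP}^2\#4\overline{\mathbb{CP}^2}$, the group $\mathrm{Symp}_h(X,\omega)$ is path connected.*

**Previous work.** For at most three blow-ups the statement was known earlier; see [Gr, AM, LP, AP]. For four blow-ups, Evans [Ev] proved that the group is weakly contractible when $\omega$ is monotone. For five blow-ups the statement is false [Se2].

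The proof in [LLW1], which is also outlined in [AE], extends Evans's method. It uses:

- a space of symplectically orthogonal configurations of six spheres;
- three homotopy fibrations, and a computation of a connecting homomorphism;
- Evans's theorems on $\mathrm{Symp}_c(\mathbb C^*\times\mathbb C)$ and on changes of Stein structure;
- a separate approximation argument for irrational classes.

The theorem also follows from the much more general results of [LLW2]. These rest on inflation, a stratification of the space of almost complex structures, and reduction by blowing down. I know of no other proof.

**What is new.** The statement is not new. The proof below is, and it uses none of the ingredients just listed. It also uses no prior computation of any symplectomorphism group, and it treats all forms at once.

We view $X$ as $S^2\times S^2$ blown up at three points of the diagonal. Given $\phi\in \mathrm{Symp}_h$, Gromov's foliations produce a smooth isotopy $F_t$ from the identity to $\phi$. On $S^2\times S^2$ itself, one would finish by joining the forms $F_t^*\omega$ linearly to a product form. The new observation is that this still works on $X$: *every Kähler class on $X$ contains a Kähler form that is a product outside an arbitrarily small neighbourhood of the total transform of the diagonal.*

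The foliation argument is Gromov's [Gr, 2.4.A$_1$]. Labelling the leaves by points of the diagonal is taken from Seidel [Se1]. Step 1 below is a standard normalisation (compare [LP, §2]). Lemma 2 is an instance of the regularised maximum construction [De, I.5.18].

## 2. Setting and quoted results

Let $Q=\mathbb P^1\times\mathbb P^1$, with diagonal $\Delta$. Put $(z_1,z_2,z_3)=(0,1,\infty)$ and $p_i=(z_i,z_i)$. Let $\pi:X\to Q$ be the blow-up at $p_1,p_2,p_3$. This is the del Pezzo surface of degree five, and it is diffeomorphic to $\mathbb{CP}^2\#4\overline{\mathbb{CP}^2}$. We write $J_0$ for the complex structures of both $X$ and $Q$. "Kähler" always refers to $J_0$.

Let $E=E_1\cup E_2\cup E_3$ be the exceptional divisor, $S$ the proper transform of $\Delta$, and
$$D=\pi^{-1}(\Delta)=S\cup E .$$
We identify $X\setminus E$ with $Q\setminus\{p_1,p_2,p_3\}$, and $H_2$ with $H^2$. Put $A=[\{z\}\times\mathbb P^1]$ and $B=[\mathbb P^1\times\{w\}]$. The ten $(-1)$-curves of $X$ have classes
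$$E_i,\qquad A-E_i,\qquad B-E_i,\qquad S=A+B-E_1-E_2-E_3. \tag{1}$$

**Classification of forms.** Like [LLW1], we begin by reducing to Kähler forms.

**(K)** *Every symplectic form on $X$ is symplectomorphic to a Kähler form.*

Indeed, by Li–Liu [LL], after a diffeomorphism the form has the standard canonical class, and it is then positive on the classes (1). These classes generate the cone of curves, so the class of the form is Kähler. Finally, cohomologous symplectic forms on a rational surface are symplectomorphic ([Mc, LL]; see [Li, §3]). Statement (K) holds equally for five blow-ups, where the theorem fails.

**Holomorphic spheres.** A *$J$-sphere* is a nonconstant $J$-holomorphic map from $\mathbb P^1$, up to reparametrisation. We use the following textbook facts [MS, We] about a smooth path $J_t$, $t\in[0,1]$, of tame almost complex structures on a closed symplectic 4-manifold.

**(H1)** *Positivity and adjunction.* Distinct simple $J_t$-spheres have nonnegative intersection number. If it is $0$, they are disjoint. If it is $1$, they meet once, transversally. A simple sphere in a class $C$ with $C^2=c_1(C)-2$ is embedded.

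**(H2)** *Compactness.* Suppose that for no $t$ is the class $C$ a sum of two or more classes of $J_t$-spheres. Then all $J_t$-spheres in class $C$ are simple, and their moduli space over $[0,1]$ is compact.

**(H3)** *Automatic transversality* [HLS]. An embedded sphere of square $\ge-1$ is regular. If its square is $-1$, it extends to a smooth family for nearby $t$. If its square is $0$, the nearby $J_t$-spheres foliate a neighbourhood of it, smoothly in $t$.

**(H4)** *Generic transversality.* Let $W$ be an open set. Perturb the path generically in $W$, keeping its endpoints fixed. Then the simple $J_t$-spheres in class $C$ that meet $W$, for $0<t<1$, form a manifold of dimension $2c_1(C)-1$.

## 3. Three lemmas

**Lemma 1.** *Let $\omega$ be a Kähler form on $X$. Let $\phi$ be a symplectomorphism that is the identity near a closed set $N$, which may be empty. There is a path of $\omega$-tame structures $J_t$ from $J_0$ to $J_1=\phi_*J_0$, equal to $J_0$ on $N$, such that each class in (1) contains exactly one $J_t$-sphere. This sphere is embedded and depends smoothly on $t$.*

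*Proof.* Tame structures are the sections of a bundle with contractible fibres, so there is a path from $J_0$ to $J_1$ that is constant on $N$. Perturb it as in (H4), with $W=X\setminus N$.

Then every $J_t$-sphere has $c_1\ge1$. It is enough to check this for simple spheres. For $t=0,1$, and for spheres contained in $N$, it holds because $-K_X$ is ample. For the others it holds by (H4).

A class in (1) has $c_1=1$, so (H2) applies to it. By (H1), a sphere in this class is embedded and unique. The set of $t$ for which one exists contains $0$, is closed by (H2), and is open by (H3). Smoothness in $t$ also follows from (H3). ∎

**Lemma 2.** *Let $C=\bigcup C_k$ be a union of complex curves in $X$. Let $\theta,\theta'$ be closed real $(1,1)$-forms on $X$, positive on $X\setminus C$, with*
$$[\theta']-[\theta]=\sum c_k[C_k],\qquad c_k>0 .$$
*For every open neighbourhood $V$ of $C$ there is a closed $(1,1)$-form $\Theta$, cohomologous to $\theta'$, that is positive on $X\setminus C$, equals $\theta'$ near $C$, and equals $\theta$ outside $V$.*

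*Proof.* Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Let $s_k$ be a section of $\mathcal O(C_k)$ defining $C_k$, and choose a Hermitian metric on this bundle. Then $-dd^c\log|s_k|^2$ extends to a smooth form on $X$ in the class $[C_k]$. By the $\partial\bar\partial$-lemma there is $u_0\in C^\infty(X)$ such that
$$u=u_0-\sum c_k\log|s_k|^2\qquad\text{satisfies}\qquad dd^cu=\theta'-\theta\ \text{ on }X\setminus C .$$
The function $u$ tends to $+\infty$ along $C$. Choose $R$ with $u<R$ on $X\setminus V$. Choose a smooth convex function $\chi$ that is constant on $(-\infty,R]$ and has $\chi(x)=x$ for large $x$. Then $0\le\chi'\le1$, so
$$\Theta:=\theta+dd^c\chi(u)=(1-\chi'(u))\,\theta+\chi'(u)\,\theta'+\chi''(u)\,\tfrac{i}{2\pi}\,\partial u\wedge\bar\partial u$$
is positive on $X\setminus C$. It equals $\theta$ outside $V$. Finally, $\Theta-\theta'=dd^c(\chi(u)-u)$, and $\chi(u)-u$ vanishes near $C$. ∎

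**Lemma 3** (Moser's argument for loops). *Let $\omega_t$ be a smooth path of cohomologous symplectic forms on a closed manifold, with $\omega_1=\omega_0$. Suppose there is a form $\Omega$ in the same class such that $(1-s)\Omega+s\omega_t$ is symplectic for all $s,t\in[0,1]$. Then there is a smooth path of diffeomorphisms $m_t$ with $m_0=m_1=\mathrm{id}$ and $m_t^*\omega_t=\omega_0$.*

*Proof.* Fix a metric. Apply Moser's argument in the variable $s$, using the coexact primitive of $\omega_t-\Omega$. This gives diffeomorphisms $k_t$, smooth in $t$, with $k_t^*\omega_t=\Omega$. Since $k_t$ depends only on the form $\omega_t$, we have $k_1=k_0$. Put $m_t=k_tk_0^{-1}$. ∎

## 4. Proof of the theorem

By (K) we may assume that $\omega$ is Kähler. Write
$$[\omega]=aA+bB-\sum\varepsilon_iE_i .$$
The curves (1) have positive area, so $0<\varepsilon_i<\min(a,b)$. Choose $c$ with $\max_i\varepsilon_i<c<\min(a,b)$. Let $\tau$ be a product Kähler form on $Q$ in the class $(a-c)A+(b-c)B$. Then
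$$[\omega]-[\pi^*\tau]=c\,S+\sum(c-\varepsilon_i)E_i, \tag{2}$$
and all the coefficients on the right are positive.

Let $\phi\in\mathrm{Symp}_h(X,\omega)$.

### Step 1. We may assume that $\phi$ is the identity near $E$

Apply Lemma 1 with $N=\emptyset$. The $J_t$-spheres in the three classes $E_i$ are disjoint by (H1). For $t=1$ they are the spheres $\phi(E_i)$, because $\phi$ acts trivially on homology. Parametrise them by a smooth family of holomorphic embeddings $\iota_t:E\to (X,J_t)$, with $\iota_0$ the inclusion. Since $\mathrm{PSL}_2(\mathbb C)$ is connected, we can arrange that $\iota_1=\phi|_E$.

Now apply Lemma 3 to the area forms $\iota_t^*\omega$, with $\Omega=\omega|_E$. It reparametrises $\iota_t$, keeping the endpoints, so that $\iota_t^*\omega=\omega|_E$.

Lift $\iota_t$ to isomorphisms $L_t$ of symplectic normal bundles, with $L_0=\mathrm{id}$. The group of symplectic automorphisms of the normal bundle of $E$ deformation retracts onto $C^\infty(E,S^1)$, which is connected. So we can arrange that $L_1=d\phi$.

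Choose a path of metrics $g_t$ with $g_1=\phi_*g_0$. Define embeddings of a small tubular neighbourhood of $E$ by
$$U_t(\exp^{g_0}v)=\exp^{g_t}(L_tv),\qquad v\in (TE)^\omega .$$
Then $U_0$ is the inclusion, $U_1=\phi$, and $U_t^*\omega=\omega$ at all points of $E$. The relative Moser argument, using the radial primitive of $U_t^*\omega-\omega$, makes every $U_t$ symplectic on a smaller tubular neighbourhood. It does not change $U_0$ or $U_1$, for which that primitive is zero.

The neighbourhood has $H^1=0$, so the isotopy $U_t$ is generated by Hamiltonian functions. Cutting these off gives a Hamiltonian isotopy $\psi_t$ of $X$ with $\psi_1=\phi$ near $E$. Replace $\phi$ by $\psi_1^{-1}\phi$.

### Step 2. An isotopy of $Q$

Let $N$ be a closed neighbourhood of $E$ near which $\phi$ is the identity. Take a new path $J_t$ from Lemma 1 for this $\phi$ and $N$. Both $\phi$ and $J_t$ descend to $Q$, where we keep their names.

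The structures $J_t$ on $Q$ are tame. To see this, apply Lemma 2 with $C=E$, $V=\operatorname{int}N$ and $\theta=\omega$. For $\theta'$ take the pull-back of a Kähler form on $Q$ in the class $aA+bB$. The resulting form descends to a Kähler form on $Q$ that equals $\omega$ outside $\pi(N)$. It therefore tames every $J_t$.

*The two foliations.* The spheres in the classes $A-E_1$ and $B-E_1$ project to $J_t$-spheres in $Q$ in the classes $A$ and $B$. Since $A^2=B^2=0$, (H1) shows that every $J_t$-sphere in $Q$ has class $mA+nB$ with $m,n\ge0$. Hence (H2) applies to $A$. By (H1), the $J_t$-spheres in class $A$ are embedded and pairwise disjoint. The set of $(t,x)\in[0,1]\times Q$ such that $x$ lies on one of them is nonempty, closed by (H2), and open by (H3). So these spheres are the fibres of a smooth fibration of $Q$, depending smoothly on $t$. The same holds for $B$.

*The diagonal.* The $J_t$-sphere in $X$ in the class $S$ meets each $E_i$ exactly once. Parametrise it holomorphically so that $z_i$ maps into $E_i$ for $i=1,2,3$. This parametrisation is unique, and it is smooth in $t$. Projecting to $Q$ gives $J_t$-holomorphic maps
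$$\delta_t:\mathbb P^1\to Q,\qquad [\delta_t]=A+B,\qquad \delta_t(z_i)=p_i .$$
By uniqueness, $\delta_0(z)=(z,z)$ and $\delta_1=\phi\circ\delta_0$.

*The isotopy.* By (H1), each $A$-sphere meets each $B$-sphere once, transversally. Likewise $\delta_t$ meets each $A$-sphere and each $B$-sphere once, transversally. Therefore
$$f_t(z,w)=\big(\text{the $A$-sphere through }\delta_t(z)\big)\cap\big(\text{the $B$-sphere through }\delta_t(w)\big)$$
defines a smooth path of diffeomorphisms of $Q$. It has three properties.

- **(a)** $f_0=\mathrm{id}$, $f_1=\phi$, and $f_t(p_i)=p_i$.
- **(b)** $\tau$ tames $f_t^*J_t$.
- **(c)** $f_t^*J_t=J_0$ on $T_xQ$ for every $x\in\Delta$.

For (a), note that $f_t(z,z)=\delta_t(z)$. Also, $\phi$ preserves the classes $A$ and $B$, so it carries each standard foliation to the corresponding foliation for $J_1$.

For (b), both standard foliations are holomorphic for $f_t^*J_t$. So at each point $f_t^*J_t=j_1\oplus j_2$ in the product splitting of $TQ$. By continuity from $t=0$, both $j_1$ and $j_2$ induce the standard orientation. Every product Kähler form tames such a structure.

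For (c), the map $z\mapsto(z,z)$ is holomorphic for $f_t^*J_t$, because $\delta_t$ is $J_t$-holomorphic. So along $\Delta$ we have $(j_1v,j_2v)=(iv,iv)$ for all $v$.

### Step 3. Lifting the isotopy to $X$

We make $f_t$ holomorphic near each $p_i$ while keeping (a)–(c). Take holomorphic coordinates $\xi=(\xi_1,\xi_2)$ centred at $p_i$, on an open subset of $\pi(N)$, in which $\Delta=\{\xi_2=0\}$. In this chart $J_t=J_0$. For small $\xi$ put
$$h_t(\xi)=f_t(\xi_1,0)+df_t(0)(0,\xi_2).$$
By (c), $h_t$ is holomorphic. It agrees with $f_t$ on $\Delta$, and to first order at $0$.

Let $\rho$ be a cut-off function supported in the unit ball and equal to $1$ near $0$. For small $r>0$ set
$$\tilde f_t=f_t+\rho(\xi/r)\,(h_t-f_t)$$
near each $p_i$, and $\tilde f_t=f_t$ elsewhere.

We have $h_t-f_t=O(|\xi|^2)$ and $d(h_t-f_t)=O(|\xi|)$. Hence $\|\tilde f_t-f_t\|_{C^1}=O(r)$, uniformly in $t$. Fix $r$ so small that every $\tilde f_t$ is a diffeomorphism satisfying (b). Property (a) persists because $h_t(0)=0$, and because $h_t=f_t=\mathrm{id}$ in the chart for $t=0,1$. Property (c) persists because $h_t-f_t$ vanishes on $\Delta$, so that there
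$$d\tilde f_t=(1-\rho)\,df_t+\rho\,dh_t,$$
which is complex linear.

Now $\tilde f_t$ fixes each $p_i$ and is biholomorphic near it. So it lifts to a smooth path of diffeomorphisms $F_t$ of $X$. These preserve $E$ and are holomorphic near $E$, and $F_0=\mathrm{id}$, $F_1=\phi$.

### Step 4. Making the isotopy symplectic

Put $\omega_t=F_t^*\omega$ and $I_t=F_t^*J_t$. The forms $\omega_t$ are cohomologous, $\omega_0=\omega_1=\omega$, and $\omega_t$ tames $I_t$.

We have $I_t=J_0$ at every point of $D$. On $D\setminus E$ this is (c). Near $E$ it holds because $F_t$ is holomorphic and $J_t=J_0$. Taming is an open condition and $[0,1]\times D$ is compact. So there is an open neighbourhood $V$ of $D$ on which every $\omega_t$ tames $J_0$.

By (2), Lemma 2 applies with $C=D$, $\theta=\pi^*\tau$, $\theta'=\omega$ and this $V$. It gives a Kähler form $\Omega$ on $X$ with
$$[\Omega]=[\omega],\qquad \Omega=\pi^*\tau\ \text{ outside }V .$$

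At points of $V$, both $\Omega$ and $\omega_t$ tame $J_0$. At points outside $V$, both tame $I_t$, by (b). In either case $(1-s)\Omega+s\omega_t$ tames a complex structure on the tangent space, so it is nondegenerate.

Lemma 3 now gives diffeomorphisms $m_t$ with $m_0=m_1=\mathrm{id}$ and $m_t^*F_t^*\omega=\omega$. Thus $F_t\circ m_t$ is a path of symplectomorphisms from the identity to $\phi$. ∎

## 5. Remarks

**Where the number of blow-ups enters.** With three points on the diagonal, $S$ has square $-1$, so it persists along the path $J_t$. The three points also determine the parametrisation $\delta_t$. With four points on the diagonal, $S$ would have square $-2$ and the points would have a cross-ratio.

**Fewer blow-ups.** The argument also recovers the known cases in which $Y$ is the blow-up of $Q$ at fewer of the $p_i$. These are $S^2\times S^2$ and $\mathbb{CP}^2\#n\overline{\mathbb{CP}^2}$ for $n=2,3$. In Step 1, also make $\phi$ the identity near the remaining $p_i$, using that $\mathrm{Sp}(4,\mathbb R)$ is connected. To obtain $J_t$, apply Lemma 1 to a small Kähler blow-up of these points, performed inside $N$. Then construct $\tilde f_t$ as before, lift it only to $Y$, and run Step 4 on $Y$, omitting the missing $E_i$ from (2). For $n=0,1$ see [Gr, AM].
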